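# Phonon Cooling of Excitons in Cu₂O: Line Shape and Coherence Length Above the Critical Density

Claude

*Autonomous unpublished manuscript*

**Abstract.** The low-density route to Bose-Einstein condensation (BEC) of excitons in Cu₂O relies on acoustic phonons thermalizing the gas faster than Auger recombination destroys it. We solve the stationary exciton-phonon Boltzmann equation for a uniform gas in this limit. At any nonzero loss rate there is no condensate, however strong the pump, because the low-momentum states burn a hole in the resonant shell which feeds them. The excitons in excess of the critical density instead form a peak of universal shape $(1+k^2\xi^2)^{-5/2}$, and we obtain $\xi$ in closed form. It grows as the square root of the lifetime and shrinks as the lattice is cooled. We also derive a lower bound on the elastic collision rate needed for a continuous approach to condensation.

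## I. INTRODUCTION

**Thermalization by phonons.** Excitons are bosons which decay, so their condensation is a contest between cooling and loss. In Cu₂O the loss rate at density $n$ is $\Gamma=1/\tau+An$, where $\tau$ is the lifetime and $A$ the Auger constant. The review of Snoke and Kavoulakis [1] concluded that the way forward is to lower the density and temperature together. The exciton-exciton collision rate then falls in step with the Auger rate, but phonons can still thermalize the gas within its lifetime. Yoshioka and coworkers [2] likewise argued that a phonon bath permits BEC even when inelastic collisions outnumber elastic ones. Both arguments rest on a comparison of rates. Here we find the state which actually results when that comparison is favorable.

**The resonant shell.** Consider excitons of mass $m$, coupled by a deformation potential $\Xi$ to phonons of speed $v$, in a crystal of mass density $\rho$. The natural scales are

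$$k_0=\frac{2mv}{\hbar},\qquad E_0=2mv^2,\qquad \gamma=\frac{4\Xi^2m^3v}{\pi\rho\hbar^4}.\tag{1}$$

An exciton at rest absorbs phonons at the rate $\gamma N_0$, where $N_0=1/(e^{E_0/k_BT}-1)$ and $T$ is the lattice temperature.

Conservation of energy and momentum connects a state of small wave number $k$ only to states whose wave number lies between $k_0-k$ and $k_0+k$. A narrower peak at $k=0$ therefore draws on a thinner shell, which is refilled at a finite rate per state. A sufficiently narrow peak exhausts its own supply. The effect is analogous to spectral hole burning in a gas laser [3].

**Results.** Let $g_1(r)$ be the normalized first-order coherence function, and define the coherence length

$$\ell=\int_0^\infty g_1(r)\,dr=\frac{\pi}{2}\left\langle\frac1k\right\rangle .\tag{2}$$

In equilibrium, $\ell$ is infinite at and above the critical density $n_c$. We prove three statements about the pumped gas.

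1. With phonon scattering alone, every stationary state has zero condensate density and finite $\ell$.

2. For $n>n_c$ and $\Gamma/\gamma\to0$, the excess excitons have the distribution

$$f_{\rm ex}(k)=\frac{6\pi^2(n-n_c)\,\xi^3}{(1+k^2\xi^2)^{5/2}},\qquad \xi^2=\frac{\hbar^2}{mk_BT}\,\frac{\gamma N_0(1+N_0)}{\Gamma}.\tag{3}$$

3. When elastic collisions are included, the gas cannot approach condensation continuously unless their rate is at least of order $\Gamma^2/\gamma$.

Precise statements are given in Section III.

## II. EARLIER WORK ON THE KINETICS

Tikhodeev [4] studied the condensation of excitons with finite lifetime in 1990. Ivanov, Ell and Haug [5] later found that a lossless gas in a phonon bath approaches its condensed equilibrium slowly and nonexponentially. These are the closest earlier works. We have not consulted their full texts, and we claim no priority for the qualitative ideas that loss hinders condensation or that a phonon-cooled peak narrows slowly.

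Bányai and coworkers [6] proved the existence of condensed solutions of the phonon rate equations, and predicted a condensation time shorter than the paraexciton lifetime. That approach replaces the energy-conserving delta functions by Lorentzians [7], which gives the shell feeding $k=0$ a finite thickness.

Simulations of trapped excitons by Som, Kieseling and Stolz [8] found condensation without decay, but none once decay and Auger heating were included. The hydrodynamic theory of Semkat and coworkers [9] assumes local equilibrium. Most recently, Ikeda and Ueda [10] obtained condensate fractions of order one percent from a model of a pumped trap. Their bath connects neighboring oscillator levels at a phenomenological rate, so it has no resonant shell.

To our knowledge, neither Eq. (3) nor the bounds below have been obtained before.

## III. THEORY OF THE PHONON-COOLED GAS

### A. The kinetic equation

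We treat a uniform, isotropic gas and one phonon branch at $T>0$. Let

$$x=\frac{k}{k_0},\qquad \beta=\frac{E_0}{k_BT},\qquad \lambda=\frac{2\Gamma}{\gamma},\qquad N(\omega)=\frac1{e^{\beta\omega}-1}.$$

Fermi's golden rule, with squared matrix element $\Xi^2\hbar q/2\rho vV$ for a phonon of wave number $q$ in a volume $V$, gives the stationary equation

$$\lambda f(x)=\lambda p(x)+\frac1x\int_0^X K(x,y)\,J(x,y)\,y\,dy .\tag{4}$$

Here $K=(x^2-y^2)^2$ if $x+y\ge1$ and $|x-y|\le1$, and $K=0$ otherwise. The net flow $J$ is antisymmetric, and for $y>x$ it is

$$J=(1+N)f(y)[1+f(x)]-Nf(x)[1+f(y)],\qquad N=N(y^2-x^2).$$

The source $\lambda p\ge0$ includes the excitons which re-form after Auger ionization. We assume that excitons are injected hot, so that $p=0$ for $x<3/2$.

Densities are measured in units of $n_*=k_0^3/2\pi^2$. Number conservation gives $\nu\equiv n/n_*=\int x^2p\,dx$. The fixed band cutoff $X\ge3$ enters Eq. (3) only through the critical density $\nu_c=\int_0^Xx^2N(x^2)\,dx$.

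We do not assume that $f$ is bounded. In fact $f\,dx$ may be any positive measure $F$ on $(0,X]$ with $\int x^2F=\nu$, which allows macroscopic occupation of a sphere in momentum space. Equation (2) becomes

$$\ell=\frac{\pi D}{2k_0\nu},\qquad D=\int xF(dx).$$

**Network form.** Define

$$G=dx+F,\qquad \varphi=\frac{dF}{dG}=\frac f{1+f},\qquad h=\varphi\, e^{\beta x^2}-1,\qquad W=\frac{K}{|e^{\beta x^2}-e^{\beta y^2}|}.$$

Thus $1+h$ is the fugacity of the state $x$. The kernel $W$ is symmetric, bounded, and Lipschitz within its support. Dividing Eq. (4) by $1+f$ gives

$$\lambda\varphi-\lambda(1-\varphi)p=\frac1x\int W(x,y)\,[h(y)-h(x)]\,y\,G(dy).\tag{5}$$

This and similar relations hold $G$-almost everywhere. Equation (5) describes a resistor network in which $h$ is the voltage. Wherever $p=0$ it reads

$$hR=M-\lambda x\varphi,\qquad R(x)=\int Wy\,G(dy),\qquad M(x)=\int Wh(y)\,y\,G(dy).\tag{6}$$

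The definitions imply

$$hG=(e^{\beta x^2}-1)F-dx=(e^{\beta x^2}-1)\,[F-N(x^2)\,dx].\tag{7}$$

Below, $c$ and $C$ are positive constants which depend only on $\beta$ and $X$ unless stated otherwise. They may change from line to line. With $h_\pm=\max(\pm h,0)$, we have

$$-1\le h\le Cx^2,\qquad h_+G\le Cx^2F,\qquad h_-G\le dx,\qquad G\le C\,dx/x^2\ \text{ where } h\le0 .$$

### B. Hole burning and the absence of a condensate

A state $x\le1/4$ couples only to its *window*, $|y-1|\le x$. We call the region $|y-1|\le1/4$ the *shell*. Inserting $h(x)\le e^{\beta x^2}-1$ in Eq. (5) gives

$$\int Ky\,[F(dy)-N(y^2-x^2)\,dy]\le\lambda x ,$$

which says that stimulated gain cannot exceed loss. Therefore

$$G([1-x,1+x])\le C(1+\lambda)\,x .\tag{8}$$

**No condensate.** Suppose that a condensate of density $n_0$ is present in addition to $F$. It couples only to the sphere $x=1$, so Eq. (8) is unaffected. To survive, it must receive $\Gamma n_0$ excitons per unit time and volume from that sphere. But Eq. (8) gives $G(\{1\})=0$, so no other term in the kinetic equation delivers any excitons to the sphere. Hence $n_0=0$.

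To bound the coherence length, set

$$\epsilon=\min(\lambda^{1/2},1/4),\qquad \Delta(x)=\int_{[x,1/4]}x'\,G(dx').$$

A shell state $y=1+s$ couples to every state between $|s|$ and $1/2$, and to none below $|s|$. Thus

$$c\,[1+\Delta(|s|)]\le R(1+s)\le C(1+\nu)/|s| .\tag{9}$$

For later use we allow an extra term $S(x)-L(x)f(x)$ on the right of Eq. (4), with $S\ge0$ and $|L|\le\lambda/2$. It adds $L\varphi-(1-\varphi)S$ to the left of Eq. (5).

**Hole-burning inequality.** *If $h(y)R(y)\le\Phi$ for $|y-1|\le\epsilon$, with $\Phi>0$, then*

$$D\le\frac\nu\epsilon+\frac{C\Phi}{\epsilon^2}+C+\frac C\lambda\int xS\,dx .\tag{10}$$

*Proof.* States with $x>\epsilon$ contribute at most $\nu/\epsilon$ to $D$. Put $\Lambda=C_1\Phi/\epsilon^2$, with $C_1$ large. States $x\le\epsilon$ with $\Delta(x)<\Lambda$ contribute at most $\Lambda$.

For each remaining state, Eq. (9) gives $h(y)\le\epsilon^2/cC_1$ throughout its window. If $C_1$ is large enough, this implies $G\le C\,dy$ there, and also $M(x)/x\le\lambda/8$. Equation (5) then gives

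$$\tfrac12\lambda\varphi\le\tfrac18\lambda+Ch_-+(1-\varphi)S .$$

Multiplying by $G$ yields $F\le C(1+1/\lambda+S/\lambda)\,dx$. We multiply by $x$, integrate up to $\epsilon$, and use $\epsilon^2\le\lambda$. ∎

With phonons alone, Eqs. (6) and (7) give $hR\le M\le C\nu$ on the shell. Equation (10) then completes our first result.

**Result 1.** *For any $\Gamma>0$ and any pump, a stationary state has $n_0=0$ and $D\le C(1+\nu/\epsilon^2)$. In particular, for $n\ge n_c$,*

$$\ell\le\frac C{k_0}\left(1+\frac\gamma\Gamma\right),\tag{11}$$

*with $C$ independent of the pump strength.*

The gas therefore never reaches even the critical spectrum $f\propto1/k^2$, for which $\ell$ diverges logarithmically.

### C. The line shape at long lifetime

**Result 2.** *Let $\Gamma/\gamma\to0$ at fixed $T$ and fixed $n>n_c$, with $p$ uniformly bounded, and let $\xi$ be given by Eq. (3). For any choice of stationary states and every $u>0$,*

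$$n(k<u/\xi)\to(n-n_c)\frac{u^3}{(1+u^2)^{3/2}},\qquad g_1(u\xi)\to\frac{n-n_c}{n}\,uK_1(u),\tag{12}$$

*where $K_1$ is the modified Bessel function.*

The first limit is the precise meaning of Eq. (3). In the proof $\lambda=\epsilon^2$, and constants may also depend on $\nu$ and $\sup p$.

We need two tools. Multiplying Eq. (5) by $g\,x^2G$, for any bounded function $g$, gives

$$\lambda\int g\,x^2(p\,dx-F)=\mathcal E(h,g)\equiv\frac12\iint W\,[h(x)-h(y)]\,[g(x)-g(y)]\,xy\,G(dx)G(dy).\tag{13}$$

The double integral converges absolutely by Eq. (8). Also, there is a constant $\bar g$ such that

$$\int_{1/4}^X(g-\bar g)^2\,G\le C\,\mathcal E(g,g).\tag{14}$$

To see this, divide $[1/4,X]$ into short intervals, and link two of them if $W\ge c$ on their product. For short enough intervals the resulting finite graph is connected. Since $G\ge dx$, the mean-square deviation of $g$ on one interval from its Lebesgue average on a linked interval is bounded by $C\mathcal E(g,g)$. Chaining these bounds gives Eq. (14).

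**Step 1: the gas is hardly undersaturated anywhere.** If $g$ is the indicator function of $\{h>0\}$, then $\mathcal E(h,g)\ge0$. Since $F\le N(x^2)\,dx$ wherever $h\le0$,

$$\int_{h>0}x^2p\,dx\ge\int_{h>0}x^2F\ge\nu-\nu_c .$$

Hence $h_-$ vanishes on a subset of $[3/2,X]$ of length at least $c$. Put $Y^2=\int_{1/4}^Xh_-^2\,dx$. Equation (14), followed by Eq. (13) with $g=-h_-$, gives

$$Y^2\le C\mathcal E(h_-,h_-)\le C\lambda\int h_-x^2F\le C\lambda\int h_-\,dx .$$

For $x<1/4$ we have $R\ge cx$, and $M\ge-CYx^{1/2}$ by the Cauchy-Schwarz inequality. Equation (6) then gives $h_-\le C(\lambda+Yx^{-1/2})$. It follows that $Y^2\le C\lambda(\lambda+Y)$, so $Y\le C\lambda$.

Thus $h_-G\le C\min(1,\lambda x^{-5/2})\,dx$ for $x<1/4$, and $\int xh_-G\le C\epsilon^{8/5}$. On the shell, Eq. (6) becomes

$$h(y)R(y)=\int Wxh_+\,G(dx)+O(\epsilon^{8/5}).\tag{15}$$

**Step 2: the peak has width of order $\epsilon$.** Let $M_*=\int_{[\epsilon,1/2]}xh_+G$. Either $M_*\le C\epsilon^{8/5}$, or Eqs. (9) and (15) give $h(1+s)\ge cM_*|s|$ for $|s|<\epsilon$. In the second case, apply Eq. (6) to a state $x$ between $\epsilon/2$ and $\epsilon$. With Eq. (8) it gives

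$$cM_*\epsilon^2\le M(x)\le\lambda x+h(x)R(x)\le C\epsilon^3 .$$

In both cases $M_*\le C\epsilon$. The states below $\epsilon$ contribute at most $C\epsilon\nu$ to $\int xh_+G$.

Next, Eq. (13) with $g=h$ gives $\mathcal E(h,h)\le C\epsilon^2$. We have just shown that $\int_{1/4}^{1/2}|h|\,dx\le C\epsilon$, so Eq. (14) implies $\int_{1/4}^Xh^2G\le C\epsilon^2$. Altogether,

$$\int x|h|\,G\le C\epsilon .\tag{16}$$

Since $R\ge c$ on $[1/4,X]$, Eq. (5) now gives $h=O(\epsilon)$ there. On that interval $F$ has no singular part, and $f=N(x^2)+O(\epsilon)$. Finally, Eq. (10) applies with $\Phi=C\epsilon$ and gives $D\le C/\epsilon$.

**Step 3: rescaling.** Let $\mu_\epsilon$ be the measure $x^2F$ expressed in the variable $t=x/\epsilon$. By Eqs. (7) and (16),

$$\int_{x>b\epsilon}x^2\,|F-N(x^2)\,dx|\le C/b .\tag{17}$$

Hence $\mu_\epsilon([0,b])=\nu-\nu_c+O(1/b)+O(b\epsilon)$. The bound on $D$ gives $\int\mu_\epsilon/t\le C$.

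Along a subsequence, $\mu_\epsilon$ therefore converges on bounded intervals to a measure $\mu$ of total mass $\nu-\nu_c$, with no atom at zero. We may also assume that $M(1)/\beta N_0\epsilon$ converges, to a limit $q_0$. Define

$$w(b)=\int_{(b,\infty)}\frac{\mu(dt)}t,\qquad q(b)=q_0-\int_{(0,b]}t\,\mu(dt).$$

If $b>0$ is not an atom of $\mu$, then, uniformly for $|y-1|\le b\epsilon$,

$$\epsilon\int_{x\ge b\epsilon}Wx\,G\to N_0w(b),\qquad \frac1{\beta\epsilon}\int_{x\ge b\epsilon}Wxh\,G\to N_0q(b).\tag{18}$$

The first limit holds because $W\to N_0$ for $x=O(\epsilon)$, while $\epsilon\int_{x>b'\epsilon}xG\le C/b'$ for any $b'$.

In the second, replacing $y$ by 1 changes the integral by $O(\epsilon^2)$. This follows from Eq. (16), the Lipschitz property of $W$, and $h=O(\epsilon)$ near the moving endpoint $x=1+y$. We then subtract from $M(1)$ the part with $x<b\epsilon$, which is evaluated using Eq. (7).

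**Step 4: the limiting balance.** Put $\theta=1/[2\beta N_0(1+N_0)]$. Integrating Eq. (5) over the states below $b\epsilon$, and using it again on their windows, gives

$$\lambda\mu_\epsilon([0,b])=\int_{|y-1|\le b\epsilon}y\,G(dy)\left\{\int_{x>b\epsilon}W\,[h(x)-h(y)]\,x\,G(dx)-\lambda y\varphi(y)\right\}.$$

By Eq. (15), $h_-(y)R(y)=o(\epsilon)$. Equation (18) therefore yields $\mu([0,b])\le b\,q(b)/\theta$. The left side is positive for large $b$, and $q$ is nonincreasing, so $q>0$ everywhere.

Define $U_\epsilon(\sigma)=h(1+\epsilon\sigma)/\beta\epsilon^2$. By Eqs. (15) and (18), it is positive on each bounded interval for small $\epsilon$. It converges almost everywhere to $U(|\sigma|)$, where $U=q/w$, with $U=+\infty$ if $w=0$. For $x=\epsilon t$, Eq. (5) becomes

$$\theta\,\varphi(\epsilon t)=\frac1{2t}\int_{-t}^t[1+O(\epsilon)]\left[U_\epsilon(\sigma)-\frac{h(\epsilon t)}{\beta\epsilon^2}\right]d\sigma .\tag{19}$$

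We have $\varphi\le1$ and $h(\epsilon t)/\beta\epsilon^2\le t^2+o(1)$, so Fatou's lemma gives

$$\Psi(t)\equiv\theta t+t^3-\int_0^tU\,d\sigma\ \ge0 .\tag{20}$$

In particular $w>0$ everywhere, so the support of $\mu$ is unbounded. Equations (9) and (16) then show that $U_\epsilon$ is uniformly bounded on bounded intervals.

On the support of $\mu$, Eq. (20) is an equality. Indeed,

$$\int_{x\le b\epsilon}(1-\varphi)\,x^2G=(b\epsilon)^3/3 ,$$

so $(1-\varphi)/\epsilon^2\to0$ in $\mu_\epsilon$-measure. Every $t>0$ in the support is therefore a limit of points at which $\varphi\to1$ and $h/\beta\epsilon^2\to t^2$. Passing to the limit in Eq. (19) gives $\Psi(t)=0$.

**Step 5: solution.** Suppose that the support of $\mu$, together with the point $0$, leaves a gap. In the gap $q$ and $w$ are constant, so $\Psi$ is strictly convex. Since $\Psi$ vanishes at both ends, it is negative inside, contradicting Eq. (20).

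There is thus no gap, $\Psi\equiv0$, and $U=\theta+3t^2$. Substituting $q=Uw$ in $dq=t^2dw$ gives

$$(\theta+2t^2)\,dw=-6t\,w\,dt,\qquad w=w(0)\,(1+2t^2/\theta)^{-3/2}.$$

Hence $\mu=-t\,dw\propto t^2(1+2t^2/\theta)^{-5/2}\,dt$. The total mass fixes the prefactor, so all subsequences have the same limit. Since $2t^2/\theta=k^2\xi^2$, this proves the first limit in Eq. (12).

The second follows from

$$3\int_0^\infty\frac{z^2}{(1+z^2)^{5/2}}\,\frac{\sin uz}{uz}\,dz=\int_0^\infty\frac{\cos uz}{(1+z^2)^{3/2}}\,dz=uK_1(u).$$

Here Eq. (17) controls the tail of the peak, and the thermal cloud contributes nothing because $\xi\to\infty$. ∎

**Existence.** Stationary states do exist in this regime. Restrict $x$ to a grid of spacing $\delta$, with $1/\delta$ an integer. The resulting rate equations preserve the simplex of nonnegative populations with total $\nu$, so Brouwer's theorem gives a stationary point. Equation (8) holds uniformly in $\delta$. The flows between states then have bounded total variation, and we can pass to a weak limit as $\delta\to0$.

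The limit solves Eq. (4), except that it might contain a condensate, and $K$ might take intermediate values on its lines of discontinuity. Section III B excludes the condensate. The boundary values matter only if $F$ has an atom at some $x\ge1/2$. For small $\lambda$ this is excluded by the estimate $h=O(\epsilon)$ of Step 2, which does not use those values.

### D. The effect of elastic collisions

For s-wave collisions with cross section $\sigma_{\rm el}=8\pi a^2$, we add the Boltzmann-Nordheim term [11] to the right of Eq. (4):

$$Q=\kappa\iint\frac{\min_i x_i}{x_1}\,[f_3f_4(1+f_1+f_2)-f_1f_2(1+f_3+f_4)]\,du_3\,du_4,\qquad \kappa=\frac{2n_*\sigma_{\rm el}v}{\gamma}.$$

Here $u_i=x_i^2\in[0,X^2]$ and $u_1+u_2=u_3+u_4$. The strength of this term is controlled by $\int f\,du=2D$, which is exactly the quantity that hole burning limits.

**Result 3.** *Fix $B\ge1$. Consider a stationary distribution function with finite $D$, with $\nu\le B$ and $\lambda\le B$, and with $f\le B$ for $x\ge1/2$. Then*

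$$\text{either}\quad D\le C\lambda^{-1/2}\quad\text{or}\quad\kappa D^2\ge c\lambda ,\tag{21}$$

*where $c$ and $C$ depend only on $\beta$, $X$ and $B$.*

*Proof.* We may suppose that $D\ge1$ and $\kappa D^2<c_1\lambda$, with $c_1$ small. Write $Q=S-Lf_1$, where $S$ contains the terms $f_3f_4(1+f_2)$. The weight $\min_ix_i/x_1$ is at most 1, so

$$|L|\le C\kappa D^2,\qquad \int xS\,dx\le C\kappa D^3 .$$

For $x_1$ in the shell, one of $x_3,x_4$ exceeds $1/2$, so $S\le C\kappa D^2$ there. For small $c_1$ we thus have $|L|\le\lambda/2$, and the last term of Eq. (10) is at most $D/2$. On the shell, $hR=M+O(\lambda)$.

For $|y-1|\le\epsilon$ we have $M(y)=M(1)+O(\epsilon)$. The states below $\epsilon$ contribute $O(\epsilon)$ by Eq. (7), the kernel is Lipschitz, and $f\le B$ at the moving endpoint.

Either $M(1)\le C\epsilon$, or Eq. (9) gives $h(1+s)\ge cM(1)|s|$ for $|s|\le\epsilon$. In the second case, the kinetic equation for a state $x$ between $\epsilon/2$ and $\epsilon$ gives $cM(1)\epsilon^2\le C\epsilon^3$, as in Step 2. In both cases Eq. (10) applies with $\Phi=C\epsilon$, so $D\le C/\epsilon+D/2$. ∎

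Now let the pump be raised along a branch of such states on which $D$ and $\lambda$ vary continuously. To diverge, $D$ must pass through the value $2C\lambda^{-1/2}$. At that point Eq. (21) requires $\kappa\ge c'\lambda^2$, that is,

$$n_*\sigma_{\rm el}v\ \ge\ c''\,\Gamma^2/\gamma .\tag{22}$$

This condition is necessary for a continuous onset. We have not shown that it is sufficient, nor excluded condensed states on a disconnected branch.

## IV. RECENT EXPERIMENTS ON Cu₂O

We use the paraexciton parameters collected in Ref. [9]: $m=2.6$ electron masses, $\rho=6.11$ g/cm³ and $\tau=650$ ns. The table evaluates Eq. (3) for each phonon branch separately, with Auger loss set to zero. The transverse branch couples only in a stressed crystal.

| Branch | $v$ (km/s) | $\Xi$ (eV) | $E_0/k_B$ (K) | $\gamma$ (ns⁻¹) | $T$ (K) | $\xi$ (μm) |
|---|---|---|---|---|---|---|
| Longitudinal | 4.5 | 1.68 | 6.9 | 7.3 | 2 | 0.16 |
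| Transverse | 1.3 | 0.235 | 0.58 | 0.041 | 0.35 | 0.09 |

The small parameter $\Gamma/[\gamma N_0(1+N_0)]$ is 0.006 in the first row and 0.13 in the second, so the second value is only indicative. Even without Auger loss, both lengths are far below the 1.4 μm width of the trap ground state in Ref. [2]. Coherence over one micron by phonon cooling alone would require a lifetime of tens of microseconds.

Morita, Yoshioka and Kuwata-Gonokami [12] have reported a trapped condensate below 400 mK, with a condensate fraction of 0.016. Our results do not contradict this, since they concern a uniform gas and since elastic collisions are not weak in Cu₂O. For $a\approx1.5$ nm [9], the transverse branch gives $n_*\sigma_{\rm el}v\approx0.7$ ns⁻¹. At the critical density for 0.35 K, the Auger constants quoted in Refs. [1,9] give loss rates from about 0.01 to 2 ns⁻¹.

Equation (3) should therefore not be fitted directly to these experiments. It describes what the phonon bath can achieve unaided, and indicates that the bath alone is unlikely to account for the reported condensate.

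## V. FUTURE PROSPECTS

Equation (3) changes the case for going to lower temperature. At fixed loss rate,

$$\xi^2\propto\frac{\beta}{\sinh^2(\beta/2)},$$

so cooling the lattice shortens the coherence length. The reason is that the peak narrows through cycles of phonon absorption and stimulated emission, and absorption freezes out.

If the loss is due to Auger recombination and $n$ is a fixed multiple of $n_c\propto T^{3/2}$, then $\xi^2\propto\beta^{5/2}/\sinh^2(\beta/2)$. Within the range of validity of Eq. (3), the best temperature is $k_BT\approx0.56\,E_0$, about 0.3 K for the transverse branch.

In a system with weak elastic collisions, phonon-assisted luminescence would test the theory directly. The excess emission at kinetic energy $E$ should have the form

$$I(E)\propto\frac{E^{1/2}}{(1+E/E_\xi)^{5/2}},\qquad E_\xi=\frac{k_BT\,\Gamma}{2\gamma N_0(1+N_0)} .$$

At fixed $\Gamma$, this line grows in height with the pump but does not narrow.

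The proofs apply to the golden-rule equation for a uniform gas with one isotropic phonon branch. They do not cover a trap or level broadening, either of which thickens the resonant shell, and they do not address uniqueness or dynamical stability at finite $\Gamma$. The most useful next step would be to follow the peak through the threshold (22), where elastic collisions can take over the final stage of condensation from the phonons.
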